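\documentclass[11pt]{article}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[top=2cm, bottom=2.5cm, left=2cm, right=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\scc}{scc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Gc}{\overline{G}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \textit{#2}}

\begin{document}

\title{On the Product Dimension and Sigma Clique Cover Problems\\
for Graphs of Given Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
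  The product dimension, or Prague dimension, of a graph is the least number of
  complete graphs whose direct product contains it as an induced subgraph. Eaton
  and R\"odl~(1996) proved that it is $O(d\log n)$ for $n$-vertex graphs of
  maximum degree $d$, and that this is best possible up to a factor of order
  $\log d+\log\log n$. We close the gap by improving both of their bounds: the
  maximum is $\Theta(d\log n/\log d)$ for all $2\le d\le n/2$. We also show that
  the largest sigma clique cover number of the complement of such a graph is
  $\Theta(nd\log n/\log d)$, which answers a question of Davoodi, Javadi, and
  Omoomi~(2016) up to a constant factor. The upper bounds build on the
  minimum-degree version of Lov\'asz's clique cover given by Dau, Milenkovic,
  and Puleo.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Graphs in this paper are finite and simple, $\Gc$ is the complement of $G$, and
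logarithms are natural unless a base is shown. In the \emph{direct product} of
graphs $G_1,\dots,G_t$, the vertices are the tuples in
$V(G_1)\times\dots\times V(G_t)$, and two tuples are adjacent when they are
adjacent in every coordinate. The \emph{product dimension} $\pdim(G)$, also
called the \emph{Prague dimension}, is the least $t$ such that $G$ is an induced
subgraph of a direct product of $t$ complete graphs. It goes back to
Ne\v{s}et\v{r}il, Pultr, and R\"odl~\cite{NP,NR}; see also~\cite{LNP}.
Equivalently, $\pdim(G)$ is the least number of proper colorings of $G$ such
that any two nonadjacent vertices agree in some coloring and any two distinct
vertices disagree in some coloring.

The \emph{sigma clique cover number} $\scc(H)$ is the minimum of $\sum_Q|Q|$
over all families of cliques $Q$ that cover the edges of $H$. The color classes
of the colorings above are cliques of $\Gc$, and they cover its edges. Hence
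every $n$-vertex graph $G$ satisfies
\begin{equation}\label{eq:scc}
  \scc(\Gc)\le n\cdot\pdim(G).
\end{equation}

\begin{definition}
  Let $P(n,d)$ be the maximum of $\pdim(G)$, and let $W(n,d)$ be the maximum of
  $\scc(\Gc)$, over all $n$-vertex graphs $G$ of maximum degree at most $d$.
\end{definition}

Lov\'asz, Ne\v{s}et\v{r}il, and Pultr~\cite{LNP} showed that a perfect matching
already has product dimension of order $\log n$, and Alon~\cite{Alon} proved
that $P(n,d)=O(d^2\log n)$. Eaton and R\"odl~\cite{ER} lowered this to
$O(d\log n)$ and showed that their bound is sharp up to a factor of order
$\log d+\log\log(n/2d)$. There has since been much progress for random
graphs~\cite{GPW,JM} and for disjoint unions of cliques~\cite{AA}. To our
knowledge, however, neither bound of Eaton and R\"odl has been improved; their
upper bound is the one quoted in the recent papers~\cite{AJS,JM}.

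For the second parameter, Davoodi, Javadi, and Omoomi~\cite{DJO} proved an upper
bound of order $nd\log(n/d)$ and asked how large $W(n,d)$ is (see
also~\cite[Question~1]{DGMV}). They conjectured that complete multipartite
graphs attain their bound, which was disproved by Davoodi, Gerbner, Methuku, and
Vizer~\cite{DGMV}.

We determine both functions up to constant factors.

\begin{theorem}\label{thm:main}
  There are absolute constants $c,C>0$ such that, for all integers $n$ and $d$
  with $2\le d\le n/2$,
  \[
    c\,\frac{d\log n}{\log d}\;\le\;\frac{W(n,d)}{n}\;\le\;P(n,d)\;\le\;
    C\,\frac{d\log n}{\log d}.
  \]
\end{theorem}

The two ends of the range show what is gained. When $d\ge n^{\varepsilon}$ for a
fixed $\varepsilon>0$, the theorem gives $\pdim(G)=O(d)$, with no logarithmic
factor. When $d$ is fixed and $n$ grows, the lower bound of Eaton and R\"odl is
$o(\log n)$, so it does not decide whether the coefficient of $\log n$ must grow
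with $d$ at all. The theorem shows that this coefficient has order $d/\log d$.
Table~\ref{table:status} compares the old and new bounds.

\begin{table}[htb]
  \centering
  \begin{tabular}{|l|l|l|l|}
    \hline
    & $2\le d\le\log\log n$ & $\log\log n\le d\le\log n$ & $\log n\le d\le\sqrt n$\\
    \hline
    Earlier lower bound & $\log n$ \cite{LNP} & $d\log n/\log\log n$ \cite{ER}
      & $d\log n/\log d$ \cite{ER}\\
    \hline
    Earlier upper bound & $d\log n$ \cite{ER} & $d\log n$ \cite{ER}
      & $d\log n$ \cite{ER}\\
    \hline
    Theorem~\ref{thm:main} & $d\log n/\log d$ & $d\log n/\log d$ & $d\log n/\log d$\\
    \hline
  \end{tabular}
  \caption{Bounds on $P(n,d)$, up to constant factors.}
  \label{table:status}
\end{table}

Our starting point is the clique cover that Dau, Milenkovic, and
Puleo~\cite{DMP}, following Lov\'asz~\cite{Lovasz}, used for graphs of large
minimum degree. In Section~\ref{sec:lovasz} we recall it and develop two tools
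that allow many of its cliques to be combined. We prove the upper bound of
Theorem~\ref{thm:main} in Section~\ref{sec:upper}, and the lower bound in
Section~\ref{sec:lower}, which can be read on its own. The middle inequality
is~\eqref{eq:scc}.

\section{Refining a Construction of Lov\'asz}
\label{sec:lovasz}

From now on $G$ has maximum degree at most $d$, neighborhoods are taken in $G$,
and $d_A(v)=|N(v)\cap A|$. Written for the complement of $G$, the minimum-degree
lemma of~\cite{DMP} reads as follows.

\begin{theorem}[Dau--Milenkovic--Puleo~{\cite[Lemma~1]{DMP}}]\label{thm:DMP}
  If $G$ has $n$ vertices, then its nonadjacent pairs can be covered by at most
  $d+1+nd/2$ independent sets.
\end{theorem}

The proof partitions $V(G)$ into at most $d+1$ independent classes. For any two
classes, it takes one of them, $A$, as the host, and attaches to it each vertex
$v$ of the other by forming the independent set
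\begin{equation}\label{eq:star}
  \{v\}\cup\bigl(A\setminus N(v)\bigr).
\end{equation}
A vertex is attached at most $d$ times, which is the right order for our
purpose. The difficulty lies with the host vertices, each of which may belong to
almost $n$ of these sets.

We will replace $A\setminus N(v)$ by a few sets from a short list, so that many
vertices $v$ can be attached to the same copy of a set. Adjacent vertices cannot
share a copy, so the demand must be spread evenly over the list.
Section~\ref{sec:smooth} constructs such lists. The demand of $v$ grows with
$d_A(v)$, and Section~\ref{sec:good} chooses the classes so that the vertices
with large $d_A(v)$ induce a sparse graph.

We use three standard concentration inequalities.
\begin{itemize}
\item[(C1)] (Chernoff, see~\cite[Theorem~4.4]{MU}.) If $Z$ is a sum of
  independent indicator variables and $x\ge6\,\Ex Z$, then
  $\Pr[Z\ge x]\le2^{-x}$.
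\item[(C2)] (Hoeffding~\cite{Hoeffding}.) If $R$ is a uniformly random
  $m$-subset of a finite set, and $F$ is a fixed subset containing at least half
  of the elements, then $\Pr[\,|R\cap F|\le m/3\,]\le e^{-m/18}$.
\item[(C3)] (McDiarmid~\cite{McDiarmid}.) If $Z$ is a function of $k$
  independent variables, and changing one variable changes $Z$ by at most $b$,
  then $\Pr[Z\ge\Ex Z+x]\le\exp(-2x^2/(kb^2))$ for all $x>0$.
\end{itemize}

\subsection{Smooth Families}
\label{sec:smooth}

\begin{definition}
  An indexed family $(F_c)_{c\in I}$ of subsets of a finite set $\Omega$ is
  \emph{$(j,\ell,\sigma)$-smooth} if for every $L\subseteq\Omega$ with
  $1\le|L|\le j$ there is a random set $T\subseteq I$ such that
  \begin{itemize}
  \item every outcome satisfies $|T|\le\ell$ and
    $\bigcup_{c\in T}F_c=\Omega\setminus L$, and
  \item $\Pr[c\in T]\le\sigma/|I|$ for every $c\in I$.
  \end{itemize}
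\end{definition}

We need smooth families whose size is polynomial in $|\Omega|$. For $r\ge2$, let
$\Omega_r\subseteq\ints^r$ be the set of the $r!$ rearrangements of the vector
$(0,1,\dots,r-1)$. The next proof uses the fact that these vectors lie on a
sphere, an idea of Behrend~\cite{Behrend}. Translating a point by a vector $u$
and comparing inner products is a device from the construction of
Ruzsa--Szemer\'edi graphs by Fischer et al.~\cite{FLNRRS}.

\begin{lemma}\label{lem:one}
  There is a $(1,12,24)$-smooth family of subsets of $\Omega_r$ with
  $3\cdot2^rr^{3r}$ indices.
\end{lemma}
\begin{proof}
  Let $m=r^3$ and $\Sigma=\{0,\dots,r-1\}$. For $x\in\ints_m^r$,
  $i\in\{0,1,2\}$, and $u\in\Omega_r$, let $f_{x,i}(u)\in\Sigma$ be the $i$th
  base-$r$ digit of $\ip{x}{u}\bmod m$. The index set $I$ consists of all
  triples $(x,i,Y)$ with $Y\subseteq\Sigma$, and
  \[ F_{x,i,Y}=\{u\in\Omega_r: f_{x,i}(u)\in Y\}. \]
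  Thus $|I|=3\cdot2^rm^r$.

  Let $L=\{u\}$, and choose $x\in\ints_m^r$ uniformly. For each $y\in\{x,x+u\}$
  and each $i$, let $Y$ be a uniformly random subset of
  $\Sigma\setminus\{f_{y,i}(u)\}$, let $Y'$ be its complement within that set,
  and put $(y,i,Y)$ and $(y,i,Y')$ into $T$. Then $|T|\le12$, and no set indexed
  by $T$ contains $u$.

  Consider $u'\in\Omega_r\setminus\{u\}$. Since $u$ and $u'$ are distinct
  nonnegative vectors of the same length,
  \[ 0\le\ip{u}{u'}<\ip{u}{u}<m. \]
  If $\ip{y}{u'}\equiv\ip{y}{u}\pmod m$ held for both $y=x$ and $y=x+u$, then
  subtraction would give $\ip{u}{u'}\equiv\ip{u}{u}\pmod m$, which is
  impossible. So $f_{y,i}(u')\ne f_{y,i}(u)$ for some $y\in\{x,x+u\}$ and some
  $i$, and one of the two corresponding sets contains $u'$.

  Finally, each of $x$ and $x+u$ is uniform, and given $x$, each of $Y$ and $Y'$
  is uniform among $2^{r-1}$ sets. A fixed index therefore belongs to $T$ with
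  probability at most $2m^{-r}\cdot2\cdot2^{-(r-1)}=24/|I|$.
\end{proof}

\begin{lemma}\label{lem:many}
  For every $j\ge1$, there is a $(j,12j,48j^4)$-smooth family of subsets of
  $\Omega_r$ with at most $12j^4r^{6r}$ indices.
\end{lemma}
\begin{proof}
  Take a prime $p$ with $r!\le p\le2\,r!$ and identify $\Omega_r$ with a subset
  of $\ints_p$. Let $\HH$ be the family of maps
  \[ u\mapsto\bigl((\alpha u+\beta)\bmod p\bigr)\bmod j^2, \]
  indexed by $\alpha,\beta\in\ints_p$ with $\alpha\ne0$. Carter and
  Wegman~\cite{CW} showed that two distinct elements have the same image under
  at most a $1/j^2$ fraction of these maps. Consequently, at least half of the
  maps are injective on any given set of at most $j$ elements.

  Let $(F_c)_{c\in I}$ be the family of Lemma~\ref{lem:one}. For $g\in\HH$,
  $a,b\in\{0,\dots,j^2-1\}$, and $c\in I$, put
  \[ F_{g,a,b,c}=\{u\in F_c: a\le g(u)\le b\}. \]
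  The number of indices is
  $|\HH|\,j^4|I|\le4r^{2r}\cdot j^4\cdot3r^{4r}=12j^4r^{6r}$.

  Given $L$, choose $g$ uniformly among the members of $\HH$ that are injective
  on $L$. By a fixed rule, partition $\{0,\dots,j^2-1\}$ into intervals
  $[a_u,b_u]$, one for each $u\in L$, with $g(u)\in[a_u,b_u]$. For each $u\in L$
  draw the set $T_u$ that Lemma~\ref{lem:one} provides for $\{u\}$, and let
  \[ T=\{(g,a_u,b_u,c): u\in L,\ c\in T_u\}. \]
  Then $|T|\le12j$. The sets that come from $u$ have union
  $g^{-1}([a_u,b_u])\setminus\{u\}$, so the sets indexed by $T$ have union
  $\Omega_r\setminus L$. A fixed index $(g,a,b,c)$ lies in $T$ only if $g$ is
  chosen, $[a,b]$ is the interval of some (unique) $u\in L$, and $c\in T_u$.
  This has probability at most
  \[ \frac{2}{|\HH|}\cdot\frac{24}{|I|}=\frac{48j^4}{|\HH|\,j^4|I|}. \qedhere \]
\end{proof}

\subsection{Good Independent Sets}
\label{sec:good}

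A graph is \emph{$x$-degenerate} if each of its nonempty induced subgraphs has a
vertex of degree at most $x$. Its vertices can then be ordered so that each has
at most $x$ earlier neighbors. Put $J=\lfloor\log_2(8d)\rfloor$.

\begin{definition}
  An independent set $A$ of $G$ is \emph{good} if $d_A(u)\le J$ for every vertex
  $u$ and, for every $j\ge0$, the vertices $u$ with $d_A(u)\ge j$ induce an
  $(8d/2^j)$-degenerate subgraph of $G$.
\end{definition}

Every subset of a good set is good. We find good sets with the barrier method of
Batson, Spielman, and Srivastava~\cite{BSS}, in a randomized online form close
to that of Cohen, Musco, and Pachocki~\cite{CMP}. For symmetric matrices,
$M\preceq M'$ means that $M'-M$ is positive semidefinite.

\begin{lemma}\label{lem:barrier}
  Let $X\subseteq V(G)$ and $\mu\ge1$, and suppose that $d_X(u)\le\mu$ for every
  vertex $u$ of $G$. There is a random good set $A\subseteq X$ such that
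  $\Pr[a\in A]\ge1/(24\mu)$ for every $a\in X$.
\end{lemma}
\begin{proof}
  Let $p=1/(12\mu)$, and let $z_u\in\mathbb{R}^{V(G)}$ be the indicator vector
  of $N(u)$. We build $A$ from the empty set. At each moment, put
  \[ w(u)=4^{d_A(u)}\qquad\text{and}\qquad B=\sum_{u\in V(G)}w(u)\,z_uz_u^\top. \]
  Initially $B$ is the square of the adjacency matrix of $G$, so
  $B\preceq d^2\,\Id$. We also maintain a positive definite matrix $M$, which
  starts at $31d^2\,\Id$.

  Examine the vertices of $X$ in a fixed order. When $a$ is reached, let
  \[ D_a=3\sum_{u\in N(a)}w(u)\,z_uz_u^\top, \]
  which is the amount by which $B$ would increase if $a$ joined $A$. Call $a$
  \emph{admissible} if it has no neighbor in $A$ and $\tr(M^{-1}D_a)\le1/2$. If
  $a$ is not admissible, do nothing. Otherwise draw a fresh variable
  $\xi\in\{0,1\}$ with $\Pr[\xi=1]=p$, add $a$ to $A$ if $\xi=1$, and in either
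  case replace $M$ by
  \[ M_\xi=M+(2p-\xi)D_a. \]
  The trace condition gives $D_a\preceq M/2$. Hence $M_\xi\succeq M/2$, and $M$
  remains positive definite.

  \step{1}{The final set is good.}
  It is independent by construction. An admissible vertex $a$ increases $M+B$ by
  exactly $2pD_a$. The weights never decrease, and each $u$ has at most $\mu$
  neighbors in $X$, so the sum of all the matrices $D_a$ is at most $3\mu B$,
  where $B$ has its final value. At the end, therefore,
  \[ B\preceq M+B\preceq32d^2\,\Id+6p\mu B=32d^2\,\Id+\tfrac12B, \]
  and so $B\preceq64d^2\,\Id$.

  If $u$ has a neighbor $a\in A$, then $4^{d_A(u)}\le B_{aa}\le64d^2$, which
  gives $d_A(u)\le J$. Now let $U$ be a nonempty set of vertices $u$ with
  $d_A(u)\ge j$, and let $y$ be its indicator vector. Then
  \[ 4^j\sum_{u\in U}d_U(u)^2\le y^\top By\le64d^2|U|, \]
  so some $u\in U$ has $d_U(u)\le8d/2^j$.

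  \step{2}{Each $a\in X$ is admissible with probability at least $1/2$.}
  Put $\lambda(u)=w(u)\,z_u^\top M^{-1}z_u$, so that initially
  $\lambda(u)\le1/(31d)$. Condition on the history up to the moment when some
  admissible vertex $a$ is examined. For $0\le y\le1/2$ we have
  \[
    \frac{1-p}{1+2py}+\frac{p}{1+2py-y}
    =\frac{1}{1+2py}\left(1+\frac{py}{1+2py-y}\right)\le1.
  \]
  Applied to the eigenvalues of $M^{-1/2}D_aM^{-1/2}$, this shows that
  $\Ex M_\xi^{-1}\preceq M^{-1}$. If $u\notin N(a)$, then $w(u)$ is unchanged, so
  $\lambda(u)$ does not increase in expectation. If $u\in N(a)$, then since
  $M_1^{-1}\preceq2M^{-1}$, the expected new value of $\lambda(u)$ is
  \[
    w(u)\,z_u^\top\bigl(\Ex M_\xi^{-1}\bigr)z_u+3p\,w(u)\,z_u^\top M_1^{-1}z_u
    \le(1+6p)\lambda(u).
  \]
  Inadmissible vertices change nothing, and $u$ has at most $\mu$ neighbors in
  $X$. Thus at every step of the process the unconditional expectation satisfies
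  \[ \Ex\lambda(u)\le\frac{(1+6p)^\mu}{31d}\le\frac{e^{1/2}}{31d}. \]

  When a given $a\in X$ is examined,
  $\tr(M^{-1}D_a)=3\sum_{u\in N(a)}\lambda(u)$ therefore has expectation less
  than $5/31$. By Markov's inequality it exceeds $1/2$ with probability less
  than $1/3$. The probability that $a$ has a neighbor in $A$ is at most
  $p\mu=1/12$. So $a$ is admissible with probability at least $1/2$, and
  $\Pr[a\in A]\ge p/2$.
\end{proof}

\begin{lemma}\label{lem:partition}
  If $d$ is sufficiently large, then there is a random sequence
  $A_1,\dots,A_{100d}$ of disjoint good sets, some possibly empty, such that
  each vertex lies in their union with probability at least $1-1/d$.
\end{lemma}
\begin{proof}
  Let $\mu_i=d/2^i$ and $X_0=V(G)$. We define sets $X_i$ such that every vertex
  has at most $\mu_i$ neighbors in $X_i$.

  Suppose that $X_i$ is given and $\mu_i>\sqrt d$. Draw
  $k=\lceil48\mu_i\rceil\le49\mu_i$ good subsets of $X_i$ independently, using
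  Lemma~\ref{lem:barrier}, and let $X'$ be the part of $X_i$ that they miss. A
  vertex of $X_i$ lies in $X'$ with probability at most $e^{-2}<1/4$. So for any
  vertex $u$, the variable $d_{X'}(u)$ has mean at most $\mu_i/4$. Replacing one
  of the $k$ good sets by another changes it by at most $J$. By~(C3),
  \[
    \Pr[d_{X'}(u)>\mu_i/2]\le\exp\left(-\frac{\mu_i}{392J^2}\right)\le d^{-4}.
  \]
  Obtain $X_{i+1}$ from $X'$ by \emph{discarding} all neighbors of the vertices
  $u$ with $d_{X'}(u)>\mu_i/2$. Then $X_{i+1}$ has the required property, and a
  given vertex is discarded in this round with probability at most $d^{-3}$.

  At the first $i$ with $\mu_i\le\sqrt d$, draw $d$ good subsets of $X_i$
  independently, using Lemma~\ref{lem:barrier} with $\mu=\sqrt d$, and stop. We
  have drawn at most $49\cdot2d+d\le100d$ sets. A given vertex lies in none of
  them with probability at most $d^{-3}\log_2d+e^{-\sqrt d/24}\le1/d$. Keep each
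  vertex only in the first set that contains it, and pad the sequence with empty
  sets.
\end{proof}

\section{An Upper Bound on $\pdim(G)$}
\label{sec:upper}

In this section we gain a factor of $\log d$ over the following result.

\begin{theorem}[Eaton--R\"odl~\cite{ER}]\label{thm:ER}
  Every $n$-vertex graph of maximum degree $d\ge1$ has product dimension
  $O(d\log n)$.
\end{theorem}

A bound of this order follows once $O(d)$ random colorings make each nonadjacent
pair agree with constant probability. We show that the same number of colorings
can make the failure probability polynomially small in $d$.

\begin{proposition}\label{prop:batch}
  There are absolute constants $K$ and $d_0$ with the following property. If
  $d\ge d_0$ and $G$ has maximum degree at most $d$, then there is a random list
  of $Kd$ proper colorings of $G$ such that any two given nonadjacent vertices
  agree in some coloring with probability at least $1-d^{-1/50}$.
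\end{proposition}
\begin{proof}
  Since $(j+1)^4(2/3)^j$ is bounded, we may fix an integer $K\ge448$ such that
  \begin{equation}\label{eq:K}
    \frac{8}{2^j}\cdot48(j+1)^4\le\frac1{18}\cdot\frac{K}{32}\left(\frac34\right)^j
    \qquad\text{for all }j\ge0.
  \end{equation}
  Put $t=Kd$. We assume throughout that $d$ is sufficiently large.

  \step{1}{The parameters.}
  Let $r$ be the largest integer with $r^r\le d^{1/30}$, and let
  $\Omega=\Omega_r$. As $\log r!\sim(r+1)\log(r+1)$, we have
  $|\Omega|\ge d^{1/40}$. For $1\le j\le J$, let $(F_c)_{c\in I_j}$ be the family
  of Lemma~\ref{lem:many}, so that $|I_j|\le12J^4d^{1/5}\le d^{1/4}$. Let $I_0$
  consist of a single index $c_0$, with $F_{c_0}=\Omega$. We take the sets
  $I_0,\dots,I_J$ to be disjoint. For $0\le j\le J$, put
  \[ m_j=\left\lfloor\frac{(3/4)^j\,t}{16\,|I_j|}\right\rfloor. \]
  Since $(3/4)^J\ge d^{-0.45}$, we have
  \begin{equation}\label{eq:m}
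    m_j\ge d^{1/4},\qquad
    m_j\ge\frac{(3/4)^j\,t}{32\,|I_j|},\qquad
    \sum_{j=0}^J m_j|I_j|\le\frac t4.
  \end{equation}

  \step{2}{The construction.}
  Choose $A_1,\dots,A_{100d}$ by Lemma~\ref{lem:partition}. Independently, give
  the vertices independent uniform labels $h(v)\in\Omega$. We fill in $t$
  partial colorings, called \emph{rows}, which are initially empty. The color
  $s$ is placed during stage $s$, for $s=1,\dots,100d$. In that stage the
  vertices of $A=A_s$ are the \emph{hosts}, and the vertices of
  $A_1\cup\dots\cup A_{s-1}$ are the \emph{guests}. The stage uses fresh
  randomness and has four parts.
  \begin{enumerate}
  \item[(a)] Choose pairwise disjoint sets of rows $R_c$, for
    $c\in I_0\cup\dots\cup I_J$, uniformly at random subject to $|R_c|=m_j$ for
    $c\in I_j$. This is possible by~\eqref{eq:m}.
  \item[(b)] Whenever a host $a$ has $h(a)\in F_c$, give it the color $s$ in
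    every row of $R_c$.
  \item[(c)] Each guest $v$ with $d_A(v)=j\ge1$ independently draws the set
    $T_v\subseteq I_j$ that Lemma~\ref{lem:many} provides for
    $L=h(N(v)\cap A)$. A guest with $d_A(v)=0$ takes $T_v=\{c_0\}$. In both
    cases,
    \begin{equation}\label{eq:union}
      \bigcup_{c\in T_v}F_c=\Omega\setminus h(N(v)\cap A).
    \end{equation}
  \item[(d)] For each $j$, order the guests with $d_A(v)=j$ so that each has at
    most $8d/2^j$ earlier neighbors. Such an order exists because $A$ is good,
    and we let it depend only on $A_1,\dots,A_s$. Treat these guests in order.
    For each $c\in T_v$, look for a row of $R_c$ in which $v$ is uncolored and
    no neighbor of $v$ has the color $s$. Give $v$ the color $s$ in one such
    row. If there is none, say that $v$ \emph{fails at $c$}.
  \end{enumerate}
  By~\eqref{eq:union}, the sets $F_c$ with $c\in T_v$ together take the place of
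  $A\setminus N(v)$ in~\eqref{eq:star}.

  The hosts are independent and have received no color before stage $s$, so
  every row remains a proper partial coloring. After the last stage, complete
  each row by giving its uncolored vertices distinct new colors.

  \step{3}{Guests rarely fail.}
  Condition on the sets $A_1,\dots,A_{100d}$, on the labels, and on all stages
  before stage $s$. Fix a guest $v$, let $j=d_A(v)$, and fix $c\in I_j$.

  As a host, $v$ was colored in at most $t/4$ rows. As a guest, it is colored in
  at most
  \[ \sum_{i=1}^{100d}\max\{1,\,12\,d_{A_i}(v)\}\le112d\le t/4 \]
  rows altogether. So $v$ is uncolored in at least half of the rows when the
  stage begins. By~(C2), except with probability $e^{-m_j/18}$, it is uncolored
  in more than $m_j/3$ rows of $R_c$. The other indices in $T_v$ do not affect
  these rows, because the sets chosen in~(a) are disjoint.

  Let $Z$ be the number of neighbors $u$ of $v$ that precede $v$ in the order
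  of~(d) and have $c\in T_u$. This is a sum of independent indicator variables.
  By smoothness (or trivially, if $j=0$), together with~\eqref{eq:K}
  and~\eqref{eq:m},
  \[ \Ex Z\le\frac{8d}{2^j}\cdot\frac{48(j+1)^4}{|I_j|}\le\frac{m_j}{18}. \]
  By~(C1), we have $Z<m_j/3$ except with probability $2^{-m_j/3}$.

  Suppose that $c\in T_v$ and that neither exceptional event occurs.
  By~\eqref{eq:union}, no host adjacent to $v$ has the color $s$ in a row of
  $R_c$. The guests that use $R_c$ all have exactly $j$ neighbors in $A$, and
  each uses at most one of its rows. So when $v$ is treated, its neighbors
  occupy at most $Z<m_j/3$ rows of $R_c$ with the color $s$, and $v$ does not
  fail at $c$. Summing over $c\in I_j$ and using $m_j\ge d^{1/4}$, we see that
  $v$ fails somewhere in stage $s$ with probability at most
  \[ d^{1/4}\bigl(e^{-m_j/18}+2^{-m_j/3}\bigr)\le1/d. \]

  \step{4}{Nonadjacent vertices usually agree.}
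  Fix two distinct nonadjacent vertices. With probability at least $1-2/d$, both
  lie in $A_1\cup\dots\cup A_{100d}$. Condition on any such choice of the sets.
  If the two vertices lie in the same set $A_s$, then both have the color $s$ in
  the rows $R_{c_0}$ of stage $s$.

  Otherwise, call them $a$ and $v$, where $a\in A_s$ and $v$ is a guest in stage
  $s$. The set $N(v)\cap A_s$ has at most $J$ elements and does not contain $a$.
  Hence $h(a)\in h(N(v)\cap A_s)$ with probability at most $J/|\Omega|$. If this
  does not happen, then~\eqref{eq:union} gives an index $c\in T_v$ with
  $h(a)\in F_c$. The host $a$ has the color $s$ in all rows of $R_c$, and unless
  $v$ fails at $c$, it has the color $s$ in one of them. In total, the two
  vertices agree in no row with probability at most
  \[ 2/d+Jd^{-1/40}+1/d\le d^{-1/50}. \qedhere \]
\end{proof}

\begin{theorem}\label{thm:upper}
  There is an absolute constant $C$ such that $P(n,d)\le Cd\log n/\log d$
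  whenever $2\le d\le n/2$.
\end{theorem}
\begin{proof}
  Let $G$ have $n$ vertices and maximum degree at most $d$, and put
  $d'=\max\{d,d_0\}$. Take $\lceil100\log n/\log d'\rceil$ independent lists
  from Proposition~\ref{prop:batch}, applied with $d'$. A nonadjacent pair
  agrees in none of their colorings with probability at most $n^{-2}$. So there
  is an outcome in which every nonadjacent pair agrees somewhere. After adding
  one coloring in which all vertices have distinct colors, we obtain
  \[
    \pdim(G)\le Kd'\left\lceil\frac{100\log n}{\log d'}\right\rceil+1
    =O\!\left(\frac{d\log n}{\log d}\right). \qedhere
  \]
\end{proof}

One might try to replace Lemma~\ref{lem:barrier} by an ordinary random choice of
an independent set. To see the obstacle, let $G$ consist of very many disjoint
copies of the join of a clique and an independent set, each on $d/2$ vertices.
For any fixed $j$, a set sampled at a rate of order $1/d$ takes $j$ vertices
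from the independent side of some copy and none from its clique. Every vertex of
that clique then has $j$ neighbors in the set, and no two of them can receive
the color $s$ in the same row. The barrier in Lemma~\ref{lem:barrier} excludes
such local overloads everywhere at once, however large $n$ is.

\section{A Lower Bound on $\scc(\Gc)$}
\label{sec:lower}

Like the lower bounds of Eaton and R\"odl~\cite{ER}, ours compares the number of
graphs with the number of covers. Small independent sets are expensive to
describe, since naming one of their vertices may take about $\log n$ bits. We
therefore merge the sets before describing them. A merge loses some covered
pairs, but these are covered by a system of smaller total size, so the procedure
can be repeated.

\begin{definition}
  A \emph{rectangle} of $G$ is an ordered pair $(X,Y)$ of vertex sets, not
  necessarily disjoint or nonempty, such that no vertex of $X$ is adjacent to a
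  vertex of $Y$. Its \emph{size} is $|X|+|Y|$, and it \emph{covers} the ordered
  pairs in $X\times Y$. A list of rectangles $(X_i,Y_i)$ has \emph{load at most
  $t$} if each vertex lies in at most $t$ of the sets $X_i$ and in at most $t$
  of the sets $Y_i$.
\end{definition}

\begin{lemma}\label{lem:merge}
  Let $t$ be a positive integer, and let $\mathcal{L}$ be a list of rectangles
  of $G$ with load at most $t$ and total size at most $w$. There are lists of
  rectangles $\mathcal{M}$ and $\mathcal{L}'$ that together cover every pair
  covered by $\mathcal{L}$, such that
  \begin{itemize}
  \item $\mathcal{M}$ has exactly $2dt$ entries and total size at most $w$, and
  \item $\mathcal{L}'$ has load at most $t$ and total size at most $3w/4$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Write $\mathcal{L}=((X_i,Y_i))_i$. By symmetry, assume that
  $\sum_i|Y_i|\ge\sum_i|X_i|$. Send each index $i$ independently to a uniformly
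  random bin $\beta(i)\in\{1,\dots,2dt\}$. For each bin $b$, put
  \[
    X^b=\bigcup_{\beta(i)=b}X_i,\qquad
    Y^b=\Bigl(\bigcup_{\beta(i)=b}Y_i\Bigr)\setminus N(X^b),
  \]
  where $N(X^b)$ is the set of all vertices with a neighbor in $X^b$. Let
  $\mathcal{M}$ consist of the rectangles $(X^b,Y^b)$, and let $\mathcal{L}'$
  consist of the rectangles $(X_i,Y_i')$ with $Y_i'=Y_i\cap N(X^{\beta(i)})$. A
  pair in $X_i\times Y_i$ is covered by $(X^{\beta(i)},Y^{\beta(i)})$ or by
  $(X_i,Y_i')$. The total size of $\mathcal{M}$ is at most $w$, and
  $\mathcal{L}'$ has load at most $t$.

  Fix $i$ and $y\in Y_i$. At most $dt$ indices $i'$ have
  $X_{i'}\cap N(y)\ne\emptyset$, and $i$ is not one of them. We have $y\in Y_i'$
  only if one of these indices shares a bin with $i$, which happens with
  probability at most $1/2$. For some choice of the bins, the total size of
  $\mathcal{L}'$ is therefore at most
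  $\sum_i|X_i|+\frac12\sum_i|Y_i|\le3w/4$.
\end{proof}

\begin{lemma}\label{lem:count}
  Let $d\ge2$ and $t\ge1$ be integers. On a fixed set of $n$ vertices, there are
  at most $d^{40nt}$ graphs of maximum degree at most $d$ whose nonadjacent
  pairs can be covered by independent sets with each vertex in at most $t$ of
  the sets.
\end{lemma}
\begin{proof}
  Let $G$ be such a graph. Replacing each set $Q$ of the cover by the rectangle
  $(Q,Q)$ gives a list $\mathcal{L}_0$ with load at most $t$ and total size at
  most $2nt$. Put $w_i=2nt(3/4)^i$. For each $i$ with $w_i\ge1$, apply
  Lemma~\ref{lem:merge} to $\mathcal{L}_i$ and $w_i$, and call the resulting
  lists $\mathcal{M}_i$ and $\mathcal{L}_{i+1}$. Once $w_i<1$, the list
  $\mathcal{L}_i$ covers nothing. So two distinct vertices are nonadjacent in
  $G$ if and only if some $\mathcal{M}_i$ covers them, and the sequence
  $\mathcal{M}_0,\mathcal{M}_1,\dots$ determines $G$.

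  The list $\mathcal{M}_i$ consists of $4dt$ vertex sets of total size at most
  $w_i$. It is thus specified by choosing at most $w_i$ elements from a set of
  $4dtn$ elements, which can be done in at most
  \[
    \left(\frac{4e\,dtn}{w_i}\right)^{w_i}=\bigl(2ed\,(4/3)^i\bigr)^{w_i}
  \]
  ways. The logarithm of the number of sequences is at most
  \begin{align*}
    2nt\sum_{i\ge0}\left(\frac34\right)^i\left(\log(2ed)+i\log\frac43\right)
    &=2nt\left(4\log(2ed)+12\log\frac43\right)\\
    &\le2nt\,(4\log d+11)\le40\,nt\log d. \qedhere
  \end{align*}
\end{proof}

\begin{theorem}\label{thm:lower}
  If $2\le d\le n/2$, then $W(n,d)\ge\dfrac{nd\log n}{4000\log d}$.
\end{theorem}
\begin{proof}
  First let $G$ consist of two disjoint copies of $K_d$ and $n-2d$ isolated
  vertices. For every vertex $v$, one of the two copies does not contain $v$,
  and no independent set contains two vertices of that copy. So $v$ lies in at
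  least $d$ sets of any cover, and
  \begin{equation}\label{eq:trivial}
    W(n,d)\ge nd.
  \end{equation}

  \medskip\noindent\textbf{Case 1:} $n<d^{100}$. The theorem follows
  from~\eqref{eq:trivial}.

  \medskip\noindent\textbf{Case 2:} $n\ge d^{100}$. Let $\Gamma$ be the number
  of graphs on $\{1,\dots,n\}$ with maximum degree at most $d$. Put
  $m=\lfloor n/2\rfloor$ and fix two disjoint sets of $m$ vertices. There are
  $(m!)^d$ sequences of $d$ perfect matchings between these sets. The union of
  such a sequence has maximum degree at most $d$, and a given graph is the union
  of at most $d^{dm}$ sequences. Since $n\ge d^{100}\ge2^{100}$, we have
  $m\ge0.49n$ and $m/(ed)\ge n^{0.9}$. Hence
  \[ \Gamma\ge\left(\frac{m}{ed}\right)^{dm}\ge n^{0.4dn}. \]

  Now put $t=\lceil W(n,d)/n\rceil$. For each graph $G$ counted by $\Gamma$,
  cover its nonadjacent pairs by independent sets of total size at most $nt$.
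  Let $U$ be the set of vertices that lie in more than $10t$ of these sets, so
  that $|U|\le n/10$. The graph $G$ is determined by $U$, by the neighborhoods
  of the vertices of $U$, and by $G-U$. Each neighborhood can be chosen in at
  most $n^d$ ways, and Lemma~\ref{lem:count} applies to $G-U$ with $10t$ in
  place of $t$. Therefore
  \[ \Gamma\le2^n\cdot n^{0.1dn}\cdot d^{400nt}\le n^{0.2dn}\,d^{400nt}. \]
  Comparing the two estimates gives $t\ge d\log n/(2000\log d)$.
  By~\eqref{eq:trivial} we have $W(n,d)/n\ge t/2$, and the theorem follows.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower}, together with~\eqref{eq:scc},
prove Theorem~\ref{thm:main}.

\begin{remark}
  For fixed $d$, the proof of Theorem~\ref{thm:lower} does not exhibit a graph
  attaining the bound, and two natural candidates fall short. A disjoint union
  of copies of $K_{d+1}$ has product dimension $(1+o(1))\log_2n$ by a theorem of
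  Alon and Alweiss~\cite{AA}, and every forest has product dimension at most
  $1.441\log_2n+3$ by a theorem of Chandran, Mathew, Rajendraprasad, and
  Sharma~\cite{CMRS}. In neither case does the coefficient of $\log n$ depend on
  $d$. We do not know an explicit family of the right order in this range, and
  we have not tried to optimize the constants in Theorem~\ref{thm:main}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon.
Covering graphs by the minimum number of equivalence relations.
\emph{Combinatorica}, 6:201--206, 1986.

\bibitem{AA} N.~Alon and R.~Alweiss.
On the product dimension of clique factors. arXiv:1905.10483, 2019.

\bibitem{AJS} N.~Alon, Z.~Jin, and B.~Sudakov.
The Helly number of Hamming balls and related problems. arXiv:2405.10275, 2024.

\bibitem{BSS} J.~Batson, D.~A. Spielman, and N.~Srivastava.
Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.}, 41:1704--1721, 2012.

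\bibitem{Behrend} F.~A. Behrend.
On sets of integers which contain no three terms in arithmetical progression.
\emph{Proc. Nat. Acad. Sci. USA}, 32:331--332, 1946.

\bibitem{CW} J.~L. Carter and M.~N. Wegman.
Universal classes of hash functions.
\emph{J. Comput. System Sci.}, 18:143--154, 1979.

\bibitem{CMRS} L.~S. Chandran, R.~Mathew, D.~Rajendraprasad, and R.~Sharma.
Product dimension of forests and bounded treewidth graphs.
\emph{Electron. J. Combin.}, 20(3):P42, 2013.

\bibitem{CMP} M.~B. Cohen, C.~Musco, and J.~Pachocki.
Online row sampling. In \emph{Proc. APPROX/RANDOM}, 2016.

\bibitem{DMP} H.~Dau, O.~Milenkovic, and G.~J. Puleo.
On the triangle clique cover and $K_t$ clique cover problems.
arXiv:1709.01590, 2017.

\bibitem{DGMV} A.~Davoodi, D.~Gerbner, A.~Methuku, and M.~Vizer.
On clique coverings of complete multipartite graphs. arXiv:1809.01443, 2018.

\bibitem{DJO} A.~Davoodi, R.~Javadi, and B.~Omoomi.
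Edge clique covering sum of graphs. \emph{Acta Math. Hungar.}, 149:82--91, 2016.

\bibitem{ER} N.~Eaton and V.~R\"odl.
Graphs of small dimensions. \emph{Combinatorica}, 16:59--85, 1996.

\bibitem{FLNRRS} E.~Fischer, E.~Lehman, I.~Newman, S.~Raskhodnikova,
R.~Rubinfeld, and A.~Samorodnitsky.
Monotonicity testing over general poset domains.
In \emph{Proc. 34th ACM Symposium on Theory of Computing}, pages 474--483, 2002.

\bibitem{GPW} H.~Guo, K.~Patton, and L.~Warnke.
Prague dimension of random graphs. arXiv:2011.09459, 2020.

\bibitem{Hoeffding} W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{JM} F.~Joos and L.~Mattos.
On the Prague dimension of sparse random graphs. arXiv:2512.08899, 2025.

\bibitem{Lovasz} L.~Lov\'asz.
On covering of graphs. In \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)},
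pages 231--236. Academic Press, 1968.

\bibitem{LNP} L.~Lov\'asz, J.~Ne\v{s}et\v{r}il, and A.~Pultr.
On a product dimension of graphs.
\emph{J. Combin. Theory Ser. B}, 29:47--67, 1980.

\bibitem{McDiarmid} C.~McDiarmid.
On the method of bounded differences. In \emph{Surveys in Combinatorics},
pages 148--188. Cambridge University Press, 1989.

\bibitem{MU} M.~Mitzenmacher and E.~Upfal.
\emph{Probability and Computing}. Cambridge University Press, 2005.

\bibitem{NP} J.~Ne\v{s}et\v{r}il and A.~Pultr.
A Dushnik--Miller type dimension of graphs and its complexity.
In \emph{Fundamentals of Computation Theory}, pages 482--493. Springer, 1977.

\bibitem{NR} J.~Ne\v{s}et\v{r}il and V.~R\"odl.
A simple proof of the Galvin--Ramsey property of the class of all finite graphs
and a dimension of a graph. \emph{Discrete Math.}, 23:49--55, 1978.

\end{thebibliography}

\end{document}
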